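\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
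\DeclareMathOperator{\Hom}{Hom}

\title{Formal characters for affine Hecke algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the formal characters of the simple modules of a simply connected affine Hecke algebra are linearly independent as soon as no parameter is $\pm1$. The parameters may be unequal and may be roots of unity. The characteristic of the field is arbitrary, except that it must be good for an exceptional type with a parameter of order at most $6$. Over $\CC$ with a single parameter $q$ we obtain a complete answer: independence fails exactly for $q=1$, and for $q=-1$ in types $B_n$ with $n\geq12$ and $D_n$ with $n\geq16$. The proof uses a quiver Hecke presentation for an arbitrary root system. An idempotent truncation reduces the question to finitely many central characters, where the grading gives a numerical obstruction.
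\end{abstract}

\section*{Introduction}

Modules over the affine Hecke algebra of type A are commonly identified by the eigenvalues of its commuting generators. The same invariant exists in every type. Let $K$ be an algebraically closed field and let $\Phi$ be a reduced root system, with basis $\Delta$, Weyl group $W$ and weight lattice $X$. Let $(q_\alpha)_{\alpha\in\Phi}$ be a $W$-invariant family in $K^\times$, and let $\A=K[X]$, with basis $(\theta_\lambda)_{\lambda\in X}$. The affine Hecke algebra $H$ is generated by $\A$ and elements $T_\alpha$ for $\alpha\in\Delta$, subject to the braid relations and to
\begin{align*}
(T_\alpha-q_\alpha)(T_\alpha+1)&=0,\\
T_\alpha f-s_\alpha(f)T_\alpha&=(q_\alpha-1)\frac{f-s_\alpha(f)}{1-\theta_{-\alpha}},\qquad\text{for all }f\in\A.
\end{align*}
A finite-dimensional module $M$ is the sum of its generalised weight spaces $M_t$ for $t\in\TT=\Hom(X,K^\times)$, and its \emph{formal character} is $\ch M=\sum_t(\dim M_t)[t]\in\ZZ[\TT]$. Formal characters are easy to compute for induced modules and are compatible with specialisation. They determine composition factors provided that
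\begin{equation}\label{LI}
\text{the formal characters of the simple modules are linearly independent.}\tag{$\clubsuit$}
\end{equation}
One may also forget the multiplicities and ask whether
\begin{equation}\label{SW}
\text{a simple module is determined by its set of weights.}\tag{$\spadesuit$}
\end{equation}

In type A, property~\eqref{LI} holds over any field for $q\neq1$, and it is one of the foundations of the modular theory (see Grojnowski~\cite{Gr}, and~\cite{Kl} for the degenerate case). The proof uses crystal operators. This method has been carried over to type B when $\pm1$ do not occur as eigenvalues~\cite{Mi,VV}.

\medskip
A second method, due to Evens--Mirkovi\'c~\cite{EM} and developed by Barbasch--Ciubotaru~\cite{BC} for graded Hecke algebras, applies to all types and rests on the Langlands classification. Recently Mackie~\cite{Ma} established both~\eqref{LI} and~\eqref{SW} for a class of complex affine Hecke algebras, and described what happens for other lattices than $X$. The Langlands classification uses the absolute values of the weights, which carry no information when the weights are roots of unity and have no meaning in positive characteristic. Apart from the cases above and the explicit classification in rank two~\cite{Da}, the validity of~\eqref{LI} at roots of unity has, as far as we know, remained open.

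\bigskip
The purpose of this paper is to answer this question. Our first result is Theorem~\ref{thm:main}. Recall that the bad primes of an exceptional root system are $2$ and $3$, together with $5$ for $E_8$.

\begin{theorem*}
Assume that no parameter is $1$ or $-1$. If the characteristic of $K$ is bad for an exceptional component of $\Phi$, assume also that no parameter of this component has order at most $6$. Then~\eqref{LI} holds.
\end{theorem*}

We also prove~\eqref{SW} when no parameter is $\pm1$ and no exceptional component has a parameter of order at most $6$. The value $-1$ behaves in an unexpected way. Our second result is Theorem~\ref{thm:complex}.

\begin{theorem*}
Let $K=\CC$, let $\Phi$ be irreducible and let all parameters be equal to $q$. Then~\eqref{LI} fails if and only if either $q=1$, or $q=-1$ and $\Phi$ is of type $B_n$ with $n\geq12$ or $D_n$ with $n\geq16$.
\end{theorem*}

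Our reduction step resembles the method by which Poulain d'Andecy and Rostam~\cite{PR} obtain Morita equivalences in types B and D, and we use their matrix decomposition in Proposition~\ref{prop:matrix}. They work in a quiver Hecke presentation, attach a \emph{profile} to each weight and truncate by the idempotent of an ordered profile. A basis theorem then identifies the truncation with a smaller algebra. Their profiles record connected components of a quiver, so that they give nothing for a connected quiver. We take instead profiles with values in a real vector space and truncate at an extremal one. The truncation is no longer a Morita equivalence, but it still distinguishes simple modules. This replaces the Langlands classification over an arbitrary field.

Real profiles exist for all but finitely many central characters, called isolated. For these we use the grading of the quiver Hecke presentation. A linear relation which does not come from a smaller rank forces an explicit degree to vanish, and this degree never vanishes in the exceptional cases that we need.

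One reason to consider roots of unity is that they are the parameters which occur in the $\ell$-modular representation theory of $p$-adic groups; see Corollary~\ref{cor:padic}. We do not settle the exceptional types in bad characteristic with a parameter of order at most $6$, and we treat the value $-1$ only over $\CC$ with equal parameters.

\paragraph{Organisation of the paper.}
Section~\ref{sec:general} contains two general lemmas on idempotent truncations. In Section~\ref{sec:quiver} we give the quiver Hecke presentation, its basis and its grading. In Section~\ref{sec:profile} we apply Section~\ref{sec:general} and reduce the problem to isolated central characters. Section~\ref{sec:degree} establishes the numerical obstruction, and the first theorem is deduced in Section~\ref{sec:main}. Finally, Section~\ref{sec:minus} deals with the parameter $-1$. Two computations on isotropic flags are postponed to Appendix~\ref{sec:flags}.

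\section{Idempotent truncations}\label{sec:general}

Let $A$ be a unitary algebra and let $e\in A$ be an idempotent. We first recall the decomposition of~\cite[\S1]{PR} in the form that we need.

\begin{lemma}\label{lem:matrix}
Let $\Sigma$ be a finite set. For $w\in\Sigma$, let $\psi_w\in Ae$ and $\phi_w\in eA$ satisfy $\phi_w\psi_w=e$. Assume that the idempotents $\psi_w\phi_w$ are orthogonal with sum $1$. Then $A\simeq\Mat_\Sigma(eAe)$, and $Ae\otimes_{eAe}eM\simeq M$ for every $A$-module $M$.
\end{lemma}

\begin{proof}
We have $\phi_w\psi_{w'}=\delta_{ww'}e$. Hence $a\mapsto(\phi_wa\psi_{w'})$ and $(b_{ww'})\mapsto\sum\psi_wb_{ww'}\phi_{w'}$ are inverse homomorphisms. The last statement holds since $AeA=A$.
\end{proof}

In the next variant the elements $\psi_w$ are not required to have partial inverses.

\begin{lemma}\label{lem:onesided}
Let $B\subseteq A$ be a subalgebra in which $e$ is central. Assume that $A=\sum_{w\in\Sigma}\psi_wB$, where $1\in\Sigma$ and $\psi_1=1$. Consider the simple $A$-modules $L$ such that $eL\neq0$ and $e\psi_weL=0$ for all $w\neq1$. For these modules, $eL$ is a simple $B$-module whose isomorphism class determines that of $L$.
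\end{lemma}

\begin{proof}
If $a=\sum_w\psi_wb_w$ then $eae$ acts on $eL$ as $b_1$. Thus the $B$-submodules of $eL$ are $eAe$-submodules, and a $B$-linear map between two such truncations is $eAe$-linear. It remains to use the standard bijection $L\mapsto eL$ between the simple $A$-modules not killed by $e$ and the simple $eAe$-modules.
\end{proof}

\section{Quiver Hecke presentation for a root system}\label{sec:quiver}

The presentation below is a form of those of Brundan--Kleshchev~\cite{BK} and Rouquier~\cite{Ro} in type A and of~\cite{VV,PW,PR} in type B. Versions for general root systems appear in~\cite{Sa,Li}. We include proofs since we need it over an arbitrary field.

\subsection{Parabolic subalgebras}

We use the following standard facts~\cite{Lu}. The elements $T_w$ for $w\in W$ form a basis of $H$ as a left and as a right $\A$-module, and $Z=\A^W$ is central. Simple modules are thus finite-dimensional, with weights in a single $W$-orbit. We have an embedding $H\subseteq\mathrm{Frac}(\A)\rtimes W$ given by
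\begin{equation}\label{eq:poly}
T_\alpha=q_\alpha+c_\alpha(s_\alpha-1),\qquad c_\alpha=\frac{1-q_\alpha\theta_{-\alpha}}{1-\theta_{-\alpha}},
\end{equation}
through which $H$ acts faithfully on $\A$.

For $J\subseteq\Delta$, let $H_J$ be generated by $\A$ and the $T_\alpha$ for $\alpha\in J$. Let $\Phi_J$ and $W_J$ be the associated root system and Weyl group, and let $W^J=\{w\in W:w(J)\subseteq\Phi^+\}$. We write $\Ind_J$ and $\Res_J$ for induction and restriction between $H_J$ and $H$. We denote by $\GG(H_J)$ the Grothendieck group of finite-dimensional $H_J$-modules, tensored with $\mathbb{Q}$. Filtering by the length gives
\begin{equation}\label{eq:chind}
\ch\Ind_JM=\sum_{w\in W^J}w(\ch M).
\end{equation}
If $z\in\TT$ is trivial on $\Phi_J$, the \emph{twist} by $z$ is the automorphism of $H_J$ given by $\theta_\lambda\mapsto\lambda(z)\theta_\lambda$ and $T_\alpha\mapsto T_\alpha$.

\begin{lemma}\label{lem:components}
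Property~\eqref{LI} holds for $H_J$ if and only if it holds for the affine Hecke algebra of each irreducible component of $\Phi_J$. The same is true for~\eqref{SW}.
\end{lemma}

\begin{proof}
Both properties can be checked on one orbit $W_Jt$ at a time. Since $\ZZ\Phi_J\cap X^{W_J}=0$ and $K^\times$ is divisible, after a twist we can assume that $t$ is trivial on $X^{W_J}$. The central elements $\theta_\lambda$ for $\lambda\in X^{W_J}$ then act by $1$ on the simple modules under consideration. As $X/X^{W_J}$ is the weight lattice of $\Phi_J$, the corresponding quotient of $H_J$ is the tensor product of the algebras of the components. Its simple modules are the tensor products of simple modules, and the result follows.
\end{proof}

\begin{remark}
The type always refers to $\Phi\subseteq X$. In particular, the algebra $\widehat H(B_n)$ of~\cite{PR} is our algebra of type $C_n$, with parameters $p^2$ and $q^2$.
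\end{remark}

\subsection{Definition and basis theorem}\label{subsec:basis}

From now on we assume that $q_\alpha\neq1$ for all $\alpha$, unless the contrary is stated. In this subsection and in Proposition~\ref{prop:matrix}, the field need not be algebraically closed.

Let $\beta\subseteq\TT$ be a $W$-orbit and let $\widehat Z$ be the completion of $Z$ at the corresponding maximal ideal. We set $H_\beta=\widehat Z\otimes_ZH$, and we define $H_{J,\beta}$ and $\A_\beta$ in the same way. Finite-dimensional $H_J$-modules with weights in $\beta$ are modules over $H_{J,\beta}$. They span a subspace $\GG_\beta(H_J)$ of $\GG(H_J)$.

Let $\widehat S$ be the completion of $\A$ at the augmentation ideal $\mathfrak m$. We identify the completion of $\A$ at $t$ with $\widehat S$ by $\theta_\lambda\mapsto\lambda(t)\theta_\lambda$. Then
\[
\A_\beta=\bigoplus_{t\in\beta}\widehat S\,e(t),\qquad w\bigl(fe(t)\bigr)=w(f)e(wt),
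\]
where the idempotent $e(t)$ projects a module onto its weight space $M_t$. By~\eqref{eq:poly} we have $H_\beta\subseteq\bigl(\bigoplus_t\mathrm{Frac}(\widehat S)e(t)\bigr)\rtimes W$.

\begin{definition}
For each $\alpha\in\Delta$, choose a generator $x_\alpha$ of the ideal $(1-\theta_{-\alpha})$ of $\widehat S$. The element $\psi_\alpha$ is defined by
\[
e(t)\psi_\alpha=\begin{cases}
x_\alpha^{-1}e(t)(s_\alpha-1),&\text{if }\alpha(t)=1,\\
x_\alpha e(t)s_\alpha,&\text{if }\alpha(t)=q_\alpha,\\
e(t)s_\alpha,&\text{otherwise},
\end{cases}
\]
for all $t\in\beta$. For $w\in W$, we denote by $\psi_w$ the product of the $\psi_\alpha$ along a fixed reduced expression of $w$.
\end{definition}

Note that $\psi_we(t)=e(wt)\psi_w$.

\begin{proposition}\label{prop:basis}
The elements $\psi_w$ for $w\in W_J$ form a basis of $H_{J,\beta}$ as a left and as a right $\A_\beta$-module. Moreover, $H_\beta=\bigoplus_{w\in W^J}\psi_wH_{J,\beta}$.
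\end{proposition}

\begin{proof}
In the three cases of the definition, $c_\alpha e(t)$ is the product of a unit by $x_\alpha^{-1}$, $x_\alpha$ and $1$ respectively. Hence $\psi_\alpha\in\A_\beta^\times T_\alpha+\A_\beta$ by~\eqref{eq:poly}. Thus the families $(\psi_w)$ and $(T_w)$ are related, on either side, by a triangular matrix with invertible diagonal. This holds for any choice of reduced expressions, which gives the last statement.
\end{proof}

For $t\in\beta$ we set
\[
\Phi_0(t)=\{\gamma\in\Phi:\gamma(t)=1\},\qquad\Phi_1(t)=\{\gamma\in\Phi:\gamma(t)=q_\gamma\}.
\]
The following integer does not depend on $t\in\beta$:
\begin{equation}\label{eq:d}
d(\beta)=|\Phi_1(t)|-|\Phi_0(t)|.
\end{equation}

\subsection{Grading}\label{subsec:grading}

Let $X^\vee=\Hom(X,\ZZ)$ and let $\kappa:K\otimes X^\vee\to K\otimes X$ be given by $\kappa(\eta)=\sum_{\gamma\in\Phi}\langle\gamma,\eta\rangle\gamma$. In this subsection we assume that
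\begin{equation}\label{eq:good}
\operatorname{char}K\neq2\quad\text{and}\quad\kappa\text{ is invertible.}
\end{equation}
This holds in characteristic $0$. It also holds for an exceptional type in good characteristic. Indeed, $\kappa$ is $2h^\vee$ times the normalised form on the coroot lattice. For $G_2,F_4,E_6,E_7,E_8$ we have $h^\vee=4,9,12,18,30$, and the determinant of this form is $3,4,3,2,1$.

The $W$-equivariant map $\eta\mapsto\sum_\gamma\langle\gamma,\eta\rangle\theta_\gamma\in\mathfrak m$ lifts $\kappa$, where $\mathfrak m/\mathfrak m^2=K\otimes X$. It thus provides an equivariant section of $\mathfrak m\to\mathfrak m/\mathfrak m^2$, which identifies $\widehat S$ with the completion of the symmetric algebra $S$ of $K\otimes X$. Let $x_\gamma\in S$ be the image of a root $\gamma$. Then $2x_\gamma=x_\gamma-s_\gamma(x_\gamma)$ is divisible by $1-\theta_{-\gamma}$, and $x_\gamma$ and $1-\theta_{-\gamma}$ have the same non-zero class in $\mathfrak m/\mathfrak m^2$. So we can, and do, use these elements to define $\psi_\alpha$.

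Let $R_J\subseteq H_{J,\beta}$ be generated by $S_\beta=\bigoplus_tSe(t)$ and the $\psi_\alpha$ for $\alpha\in J$, and let $R=R_\Delta$. We write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise.

\begin{proposition}\label{prop:grading}
Proposition~\ref{prop:basis} holds with $S_\beta,R_J,R$ in place of $\A_\beta,H_{J,\beta},H_\beta$. The algebra $R$ is graded, with $e(t)$ in degree $0$, the space $K\otimes X$ in degree $2$ and
\[
\deg e(t)\psi_\alpha=[\alpha(t)=q_\alpha]+[\alpha(t)=q_\alpha^{-1}]-2[\alpha(t)=1].
\]
If $w_0\in W$ is the longest element then $\deg\psi_{w_0}e(t)=d(\beta)$ for all $t\in\beta$.
\end{proposition}

\begin{proof}
Let $S'$ and $S'_\beta$ be obtained from $S$ and $S_\beta$ by inverting all $x_\gamma$. By triangularity, the $\psi_w$ form a basis of $S'_\beta\rtimes W$ over $S'_\beta$. The coordinates of an element of $R_J$ thus have components in $S'\cap\widehat S=S$, which proves the first statement.

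Let $m(t)=|\Phi_1(t)\cap\Phi^+|$. We grade $S'_\beta\rtimes W$ by giving $fe(t)w$ the degree $\deg f+m(w^{-1}t)-m(t)$. The formula for $\deg e(t)\psi_\alpha$ follows from $m(s_\alpha t)-m(t)=[\alpha(t)=q_\alpha^{-1}]-[\alpha(t)=q_\alpha]$. Finally, the degree of $\psi_{w_0}e(t)$ is the sum of the right-hand side of this formula over all positive roots.
\end{proof}

The subalgebra $S^W$ is central. The simple $H_J$-modules with weights in $\beta$ are therefore the simple modules of the finite-dimensional graded algebra $R_J/S^W_{>0}R_J$. Each of them has a grading, unique up to a shift, and these are all the graded simple modules~\cite{GG}. Let $\GG^{\mathrm{gr}}(R_J)$ be the Grothendieck group of finite-dimensional graded $R_J$-modules, tensored with $\mathbb{Q}$, and let $v$ be the shift which raises degrees by $1$. Forgetting the grading gives
\begin{equation}\label{eq:forget}
\GG^{\mathrm{gr}}(R_J)/(v-1)\simeq\GG_\beta(H_J).
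\end{equation}
We write $u\mapsto\overline u$ for this map. It commutes with restriction and, by Proposition~\ref{prop:grading}, with induction.

\section{Reduction to isolated orbits}\label{sec:profile}

\subsection{Invertible intertwiners}

We start with two situations in which $H_\beta$ is a matrix algebra. Over $\CC$, the first is a case of Lusztig's reduction theorem~\cite{Lu} and the second follows from Kato's irreducibility criterion~\cite{Ka1}. We denote by $W_t$ the stabiliser of $t$.

\begin{proposition}\label{prop:matrix}
Let $t\in\beta$ and $J\subseteq\Delta$ be such that $W_t\subseteq W_J$ and $\Phi_0(t)\cup\Phi_1(t)\subseteq\Phi_J$. Let $e=\sum_{t'\in W_Jt}e(t')$. Then $we$ and $ew^{-1}$ belong to $H_\beta$ for all $w\in W^J$, and we have
\[
H_\beta\simeq\Mat_{W^J}(eH_{J,\beta}).
\]
Moreover, $M\simeq\Ind_J(eM)$ for every finite-dimensional module $M$ with weights in $\beta$.
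\end{proposition}

\begin{proof}
The positive roots made negative by $w\in W^J$ lie outside $\Phi_J$. Thus only the third case of the definition of $\psi_\alpha$ occurs in $\psi_we$, and $\psi_we=we$. In the same way, the reversed product gives $ew^{-1}$. The idempotents $wew^{-1}$ are orthogonal with sum $1$ since $W_t\subseteq W_J$. By Proposition~\ref{prop:basis} we have $H_\beta e=\bigoplus_{w\in W^J}\psi_weH_{J,\beta}$ and $eH_\beta e=eH_{J,\beta}$. We conclude by Lemma~\ref{lem:matrix}.
\end{proof}

\begin{proposition}\label{prop:noarrow}
If $\Phi_1(t)=\emptyset$ for $t\in\beta$, there is exactly one simple module with weights in $\beta$.
\end{proposition}

\begin{proof}
The elements $1-q_\alpha\theta_{-\alpha}$ are invertible in $\A_\beta$. By~\eqref{eq:poly}, the algebra $H_\beta$ contains the Demazure operators $(1-\theta_{-\alpha})^{-1}(1-\theta_{-\alpha}s_\alpha)$. Their product along a reduced expression of $w_0$ is the operator $\delta:\A\to Z$ of the Weyl character formula~\cite{De}. Since $X$ is the weight lattice, $\ZZ[X]$ is free over $\ZZ[X]^W$ and the pairing $(f,f')\mapsto\delta(ff')$ is perfect (see~\cite{St2} and~\cite[\S1]{KL}). The elements $f\delta f'$ of $H_\beta$ thus span $\mathrm{End}_{\widehat Z}(\A_\beta)$. As the action on $\A_\beta$ is faithful, $H_\beta$ is a matrix algebra over the local ring $\widehat Z$.
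\end{proof}

Let $z$ be an indeterminate and let $\mathcal O$ be the localisation of $K[z]$ at $z=1$. Let $\eta\in X^\vee$ be such that the roots orthogonal to $\eta$ are exactly those of $\Phi_J$. For any $t\in\TT$, the point $tz^\eta$ satisfies the hypotheses of Proposition~\ref{prop:matrix} over $K(z)$. We will combine this with the usual fact that two stable $\mathcal O$-lattices in the same module have reductions with the same composition factors.

If $w(J)=J'\subseteq\Delta$ then $wH_Jw^{-1}=H_{J'}$ by~\eqref{eq:poly}. An $H_J$-module $M$ thus gives an $H_{J'}$-module ${}^wM$.

\begin{corollary}\label{cor:deform}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\mathcal M$ be an $\mathcal O\otimes H$-module, free of finite rank over $\mathcal O$, whose weights over $K(z)$ lie in $W(tz^\eta)$. Then the class of $\mathcal M/(z-1)\mathcal M$ belongs to $\Ind_J\GG(H_J)$.
\item If $w(J)=J'\subseteq\Delta$, then $[\Ind_{J'}{}^wM]=[\Ind_JM]$ for every finite-dimensional $H_J$-module $M$.
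\end{enumerate}
\end{corollary}

\begin{proof}
For (i), the module $K(z)\otimes\mathcal M$ is induced from its truncation by $e$. The intersection of this truncation with $\mathcal M$ is an $H_J$-stable lattice, and inducing it gives a second lattice in $K(z)\otimes\mathcal M$.

For (ii), we can assume that $M$ has weights in a single orbit $W_Jt$. Let $M_z$ be the twist of $K(z)\otimes M$ by $z^\eta$ and let $I=\Ind_JM_z$, so that $eI=M_z$. Proposition~\ref{prop:matrix} also applies to $w(tz^\eta)$ and $J'$, with the idempotent $e'=wew^{-1}$. The element $we$ gives an isomorphism ${}^wM_z\simeq e'I$. Thus $I\simeq\Ind_{J'}{}^wM_z$, and we reduce the two obvious lattices.
\end{proof}

\subsection{Fixing an extremal profile}

Let $E=\mathbb R\otimes X$, with a $W$-invariant scalar product.

\begin{definition}
The orbit $\beta$ is \emph{isolated} if $\Phi_0(t)$ spans $E$ for $t\in\beta$.
\end{definition}

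Since $X$ is the weight lattice, $W_t$ is generated by the reflections in $\Phi_0(t)$. Over $\CC$ this is Steinberg's connectedness theorem~\cite{St1}. The general case follows by embedding the finitely generated group $t(X)$ in $\CC^\times$.

Assume that $\beta=Wt_0$ is not isolated, and choose $\nu_0\in E\setminus\{0\}$ orthogonal to $\Phi_0(t_0)$. We can then define the \emph{profile} of $t=wt_0$ to be $\nu(t)=w\nu_0$. The next proof follows the Langlands classification, with the profile in place of the absolute value. The idea of using both $\nu$ and $-\nu$ comes from the use of the Iwahori--Matsumoto involution in~\cite{EM}.

\begin{proposition}\label{prop:profile}
Assume that $\beta$ is not isolated. Let $L_1,\dots,L_m$, with $m\geq1$, be pairwise non-isomorphic simple modules with weights in $\beta$. There exist $J\subsetneq\Delta$ and a $W_J$-stable subset $\beta'\subseteq\beta$ such that, for $e=\sum_{t\in\beta'}e(t)$, the $H_J$-modules $eL_i$ are not all zero, and the non-zero ones are simple and pairwise non-isomorphic.
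\end{proposition}

\begin{proof}
Let $\Omega$ be the set of weights of $\bigoplus_iL_i$. Let $r$ be the maximum of $(\nu(t),u)$, where $t\in\Omega$ and $u$ runs over the dominant vectors of length $1$. The dominant vectors span $E$, so after replacing $\nu_0$ by $-\nu_0$ if necessary we have $r>0$. Fix $u$ at which the maximum is attained and set
\[
J=\{\alpha\in\Delta:(\alpha,u)=0\},\qquad\beta'=\{t\in\beta:(\nu(t),u)=r\}.
\]
Then $J\neq\Delta$, and $\beta'$ is $W_J$-stable and meets $\Omega$. In particular $e$ is central in $H_{J,\beta}$.

Let $t\in\Omega\cap\beta'$. The function $u'\mapsto(\nu(t),u')-r|u'|$ is non-positive on the dominant cone and vanishes at $u$. Differentiating at $u$ in the direction of a fundamental weight $\varpi_\alpha$ gives $(\nu(t)-ru,\varpi_\alpha)\leq0$, with equality if $\alpha\notin J$. Hence
\[
\nu(t)=ru-\sum_{\alpha\in J}a_\alpha\alpha,\qquad\text{with }a_\alpha\geq0.
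\]
If $w\in W^J\setminus\{1\}$ then $wu\neq u$, and $w\alpha$ is positive for $\alpha\in J$. Thus
\[
(\nu(wt),u)=r(wu,u)-\sum_{\alpha\in J}a_\alpha(w\alpha,u)<r,
\]
so that $wt\notin\beta'$ and $e\psi_we(t)=0$. By Proposition~\ref{prop:basis} we can apply Lemma~\ref{lem:onesided} with $A=H_\beta$ and $B=H_{J,\beta}$.
\end{proof}

\begin{corollary}\label{cor:profile}
Assume that $\beta$ is not isolated. If~\eqref{LI} holds for all $H_J$ with $J\neq\Delta$, then it holds for the simple $H$-modules with weights in $\beta$. The same is true for~\eqref{SW}.
\end{corollary}

\begin{proof}
A relation $\sum_ia_i\ch L_i=0$ with all $a_i\neq0$ would give the non-trivial relation $\sum_ia_i\ch eL_i=0$. Similarly, if $L_1\not\simeq L_2$ had the same weights then so would $eL_1\not\simeq eL_2$.
\end{proof}

\section{The degree obstruction}\label{sec:degree}

Let $\I=\sum_{J\neq\Delta}\Ind_J\GG(H_J)$. This section is devoted to the proof of the following result.

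\begin{theorem}\label{thm:degree}
Assume that~\eqref{LI} holds for all $H_J$ with $J\neq\Delta$. Let $y\in\GG_\beta(H)$ be non-zero with $\ch y=0$. Then:
\begin{enumerate}[label=(\roman*)]
\item $y\notin\I$;
\item if~\eqref{eq:good} holds, then $d(\beta)=0$.
\end{enumerate}
\end{theorem}

Note that the assumptions imply
\begin{equation}\label{eq:cusp}
\Res_Jy=0,\qquad\text{for all }J\neq\Delta.
\end{equation}
Part (ii) plays the role that the Casimir operator has in the theorem of Gabber--Kac~\cite{GK}.

\subsection{Induced modules}

We prove (i) by the argument of Bernstein--Deligne--Kazhdan~\cite[\S5]{BDK}; see also~\cite[\S4]{CH}. For proper subsets $J,J'$ of $\Delta$ we have the Mackey formula
\[
[\Res_{J'}\Ind_JM]=\sum_w\bigl[H_{J'}\otimes_{H_{J'\cap w(J)}}{}^wM\bigr].
\]
Here $w$ runs over the minimal representatives of $W_{J'}\backslash W/W_J$, and $M$ is first restricted to $H_{J\cap w^{-1}(J')}$. Indeed, both sides have the same character by~\eqref{eq:chind}, and~\eqref{LI} holds for $H_{J'}$.

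For $0\leq i<|\Delta|$, set
\[
\I_i=\sum_{|J|\leq i}\Ind_J\GG(H_J),\qquad\Theta_i=\sum_{|J'|=i}\Ind_{J'}\Res_{J'},
\]
and let $\I_{-1}=0$. By the Mackey formula, $\Theta_i$ preserves $\I_{i-1}$. Together with Corollary~\ref{cor:deform}(ii), it also gives, for $|J|=i$,
\[
\Theta_i[\Ind_JM]\equiv n_J[\Ind_JM]\pmod{\I_{i-1}},\qquad n_J=|\{w\in W:w(J)\subseteq\Delta\}|>0.
\]
Thus $\I_i/\I_{i-1}$ is spanned by eigenvectors of $\Theta_i$ with non-zero eigenvalues, and $\Theta_i$ is injective on it. By~\eqref{eq:cusp} we have $\Theta_iy=0$, so $y\in\I_i$ implies $y\in\I_{i-1}$. As $y\neq0$, this proves (i).

\subsection{Duality}

For any $H$-module $M$, let $C^\bullet(M)$ be the complex with $C^i(M)=\bigoplus_{|J|=i}H\otimes_{H_J}M$. Its differential is the alternating sum of the natural surjections. Let $DM=H^0(C^\bullet(M))$. The next lemma is the duality of Kato~\cite{Ka2}. We give a proof valid over any field.

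\begin{lemma}\label{lem:duality}
The complex $C^\bullet(M)$ is exact in positive degrees, and $DM$ is the pull-back of $M$ by an automorphism of $H$. In particular, $D$ sends simple modules to simple modules.
\end{lemma}

\begin{proof}
We filter $H\otimes_{H_J}M=\bigoplus_{w\in W^J}T_w\otimes M$ by the length of $w$. The associated graded complex is the sum, over $w\in W$, of $M$ tensored with the complex of subsets of $\{\alpha\in\Delta:w\alpha>0\}$. The latter is acyclic unless $w=w_0$. This proves the exactness, and shows that the coefficient of $T_{w_0}$ is a linear bijection $DM\to M$.

Let $\xi=\sum_w(-1)^{\ell(w)}T_w\otimes T_w^{-1}\in H\otimes_\A H$. Its image in $H\otimes_{H_{\{\alpha\}}}H$ is zero, as we see by pairing $w$ with $ws_\alpha$. So $\xi$ belongs to the bimodule $DH$. Its coefficient of $T_{w_0}$ is invertible, thus $m\mapsto\xi m$ is a bijection $M\to DM$. In particular $\xi$ freely generates $DH$ as a right module. Exchanging the two sides, it also freely generates $DH$ as a left module. Hence $h\xi=\xi\sigma(h)$ for an automorphism $\sigma$ of $H$.
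\end{proof}

We now assume~\eqref{eq:good}. If $M$ is a finite-dimensional graded $R$-module then $H\otimes_{H_J}M=R\otimes_{R_J}M$, and $C^\bullet(M)$ is a complex of graded modules. So $DM$ is graded, and
\begin{equation}\label{eq:D}
D=\sum_{J\subseteq\Delta}(-1)^{|J|}\Ind_J\Res_J,
\end{equation}
both on $\GG^{\mathrm{gr}}(R)$ and on $\GG_\beta(H)$. By Proposition~\ref{prop:grading}, the graded dimensions satisfy
\begin{equation}\label{eq:shift}
\dim_vDM=\sum_{t\in\beta}\sum_{J\subseteq\Delta}(-1)^{|J|}\sum_{w\in W^J}v^{\deg\psi_we(t)}\dim_ve(t)M=v^{d(\beta)}\dim_vM,
\end{equation}
since the terms with $w\neq w_0$ cancel.

\subsection{Mean degree}

We now prove (ii). For a graded simple module $L=\bigoplus_iL^i$, we call $\sum_ii\dim L^i/\dim L$ its \emph{mean degree}. Let $\mu:\GG^{\mathrm{gr}}(R)\to\GG_\beta(H)$ be the $\mathbb Q$-linear map that sends $[L]$ to $\overline{[L]}$ multiplied by its mean degree. For all $u\in\GG^{\mathrm{gr}}(R)$ we have
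\[
\mu\bigl((v-1)u\bigr)=\overline u,\qquad\mu(Du)=D\mu(u)+d(\beta)D\overline u.
\]
The first equality is clear. The second holds because $DL$ is simple by Lemma~\ref{lem:duality}, and its mean degree exceeds that of $L$ by $d(\beta)$, by~\eqref{eq:shift}.

Let $\widetilde y\in\GG^{\mathrm{gr}}(R)$ be a lift of $y$ and let $\varepsilon=(-1)^{|\Delta|}$. By~\eqref{eq:cusp} and~\eqref{eq:forget}, the element $\Res_J\widetilde y$ is divisible by $v-1$ for $J\neq\Delta$. So~\eqref{eq:D} gives
\[
D\widetilde y=\varepsilon\widetilde y+(v-1)u,\qquad\text{with }\overline u\in\I.
\]
Applying $\mu$, we obtain
\[
D\mu(\widetilde y)+d(\beta)Dy=\varepsilon\mu(\widetilde y)+\overline u.
\]
The image of $D-\varepsilon$ lies in $\I$ by~\eqref{eq:D}. Hence $d(\beta)y\in\I$, and $d(\beta)=0$ by (i). This concludes the proof of Theorem~\ref{thm:degree}.

\section{Linear independence for parameters different from $\pm1$}\label{sec:main}

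\subsection{Isolated orbits}\label{subsec:isolated}

Let $\Phi$ be irreducible and let $\beta$ be isolated. The image of the root lattice under $t\in\beta$ is a finite cyclic group, say of order $m$, which we may embed in $\CC^\times$. If $m=1$ then $\Phi_1(t)=\emptyset$. Otherwise, by the Borel--de Siebenthal classification, we can choose $t\in\beta$ as follows. One simple root $\alpha$, with coefficient $m$ in the highest root, is sent to a primitive $m$-th root of unity $\zeta$, and the other simple roots are sent to $1$. The system $\Phi_0(t)$ is obtained by removing $\alpha$ from the extended Dynkin diagram. We have $m=1$ in type A, $m\leq2$ in the other classical types and $m\leq6$ in general.

Let $n_i$ be the number of roots whose coefficient on $\alpha$ is congruent to $i$ modulo $m$. Then $n_0=|\Phi_0(t)|$ and $n_i=n_{m-i}$. For the exceptional types we have the following values.
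\[
\begin{array}{c|c|c|c|l}
\Phi&m&\Phi_0(t)&n_0&n_1,n_2\\\hline
G_2&2&A_1A_1&4&8\\
&3&A_2&6&3\\\hline
F_4&2&B_4&32&16\\
&2&C_3A_1&20&28\\
&3&A_2A_2&12&18\\
&4&A_3A_1&14&8,\ 18\\\hline
E_6&2&A_5A_1&32&40\\
&3&A_2A_2A_2&18&27
\end{array}
\qquad
\begin{array}{c|c|c|c|l}
\Phi&m&\Phi_0(t)&n_0&n_1,n_2,n_3\\\hline
E_7&2&A_7&56&70\\
&2&D_6A_1&62&64\\
&3&A_5A_2&36&45\\
&4&A_3A_3A_1&26&32,\ 36\\\hline
E_8&2&D_8&112&128\\
&2&E_7A_1&128&112\\
&3&A_8&72&84\\
&3&E_6A_2&78&81\\
&4&A_7A_1&58&56,\ 70\\
&4&D_5A_3&52&64,\ 60\\
&5&A_4A_4&40&50,\ 50\\
&6&A_5A_2A_1&38&36,\ 45,\ 40
\end{array}
\]
For $m\leq3$ the last column is $(|\Phi|-n_0)/(m-1)$. For the six rows with $m\geq4$ it is read from the numbers of roots with coefficient $1,\dots,m$ on $\alpha$. In the order of the table, these are
\begin{gather*}
(6,9,2,3),\quad(24,18,8,3),\quad(42,35,14,7),\quad(48,30,16,3),\\
(40,30,20,10,4),\quad(30,30,20,15,6,5).
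\end{gather*}

\begin{lemma}\label{lem:table}
Let $\Phi$ be exceptional and let $\beta$ be isolated. If the parameters are equal, or if none of them is $-1$, then $d(\beta)\neq0$.
\end{lemma}

\begin{proof}
For equal parameters, $|\Phi_1(t)|$ is either $0$ or an entry of the last column, and it differs from $n_0$. It remains to consider $G_2$ and $F_4$ with no parameter equal to $\pm1$. Then $\Phi_1(t)$ contains no root with $\gamma(t)=\pm1$, and at most one of two opposite roots. So it is empty for $m=2$. It has at most $3$ elements for $G_2$ and $m=3$, and at most $8$ for $F_4$ and $m=4$. For $F_4$ and $m=3$, each of the values $\zeta^{\pm1}$ is taken by $9$ long and $9$ short roots, thus $|\Phi_1(t)|\in\{0,9,18\}$. In all cases $|\Phi_1(t)|\neq n_0$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $K$ be algebraically closed and assume that no parameter is $\pm1$.
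\begin{enumerate}[label=(\roman*)]
\item If, for each exceptional component of $\Phi$, either the characteristic is not bad or no parameter has order at most $6$, then~\eqref{LI} holds.
\item If no parameter of an exceptional component has order at most $6$, then~\eqref{SW} holds as well.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the rank. The hypotheses pass to the components of each $\Phi_J$. By Lemma~\ref{lem:components}, we can thus assume that $\Phi$ is irreducible and that the result holds for all $H_J$ with $J\neq\Delta$. We treat one orbit $\beta=Wt$ at a time.

If $\beta$ is not isolated we apply Corollary~\ref{cor:profile}, and if $\Phi_1(t)=\emptyset$ we apply Proposition~\ref{prop:noarrow}. In the remaining case some parameter is an $m$-th root of unity, with $m$ as in~\S\ref{subsec:isolated}. Then $3\leq m\leq6$ and $\Phi$ is exceptional. This is excluded in (ii). In (i) the characteristic is then not bad, so~\eqref{eq:good} holds. We have $d(\beta)\neq0$ by Lemma~\ref{lem:table}, and we conclude by Theorem~\ref{thm:degree}(ii).
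\end{proof}

\begin{corollary}\label{cor:padic}
Consider a split adjoint group over a non-archimedean local field with residue field of cardinality $q$. Let $K$ be algebraically closed of characteristic $\ell\nmid q(q^2-1)$, with $\ell\neq5$ if the group has a factor of type $E_8$. An irreducible smooth $K$-representation with non-zero Iwahori-fixed vectors is determined by the composition factors of its Jacquet module for a Borel subgroup.
\end{corollary}

\begin{proof}
The pro-order of an Iwahori subgroup is invertible in $K$. Such a representation is therefore determined by its space of fixed vectors, which is a simple module over the Iwahori--Hecke algebra. This algebra is $H$ for the dual root system, with parameter $q$. As an $\A$-module, the space of fixed vectors is the unramified part of the Jacquet module, up to a fixed normalisation~\cite{Vi}. Since $6$ divides $q(q^2-1)$ we have $\ell\neq2,3$, and Theorem~\ref{thm:main}(i) applies.
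\end{proof}

\section{The parameter $-1$}\label{sec:minus}

In this section $K=\CC$ and all parameters are equal to $q\in\CC^\times$.

\begin{theorem}\label{thm:complex}
Let $\Phi$ be irreducible. Property~\eqref{LI} fails if and only if either $q=1$, or $q=-1$ and $\Phi$ is of type $B_n$ with $n\geq12$ or $D_n$ with $n\geq16$.
\end{theorem}

If $q=1$ then $H=\A\rtimes W$, and the trivial and sign representations of $W$, with $X$ acting trivially, have the same formal character. The case $q\neq\pm1$ is covered by Theorem~\ref{thm:main}. So we assume from now on that $q=-1$. Parts~\ref{subsec:positive} and~\ref{subsec:negative} prove the two implications.

\subsection{Standard modules}

Let $G$ be the simply connected complex group with root system $\Phi$ and maximal torus $\TT$, and let $\B$ be its flag variety. Fix $t\in\beta$. Its centraliser $G_t$ is connected, and has finitely many orbits on the set $\mathcal N_t$ of nilpotent $x\in\mathrm{Lie}(G)$ such that $\mathrm{Ad}(t)x=-x$. Let $\widetilde{\mathcal N}_t$ be the smooth variety of pairs $(x,\mathfrak b)\in\mathcal N_t\times\B^t$ with $x\in\mathfrak b$. Let $\pi:\widetilde{\mathcal N}_t\to\mathcal N_t$ be the projection, with fibres $\B^t_x$.

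The homology $M(x)=H_*(\B_x^t,\CC)$ is an $H$-module with weights in $\beta$. It has a commuting action of the component group of the stabiliser $G_{t,x}$ of $x$ in $G_t$. For $g\in G_{t,x}$, we denote by $M(x,g)\in\CC\otimes\GG_\beta(H)$ the sum of the classes of the eigenspaces of $g$, each multiplied by its eigenvalue. We recall the following results, which hold at roots of unity.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The weight spaces of $M(x)$ are the spaces $H_*(\B_x^t\cap C)$, where $C$ is a connected component of $\B^t$. They vanish in odd degrees. See~\cite[Chapter~8]{CG} and~\cite{DLP}.
\item\label{S2} The simple modules $L(O,\mathcal E)$ with weights in $\beta$ are indexed by the irreducible equivariant local systems $\mathcal E$ on orbits $O\subseteq\mathcal N_t$ such that a shift of $\mathrm{IC}(O,\mathcal E)$ is a summand of $\pi_*\CC$. The coefficient of $L(O,\mathcal E)$ in $M(x,g)$ is $0$ if $x\notin\overline O$, and is $\mathrm{tr}(g,\mathcal E_x)$ if $x\in O$. See~\cite[Theorems~8.6.12 and~8.6.23]{CG}.
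\item\label{S3} Let $\eta$ be a cocharacter of $G_{t,x}$ commuting with $g$. The modules $H_*(\B_x^{t\eta(z)})$ for $z\in\CC^\times$ are the fibres of a free $\CC[z^{\pm1}]$-module of finite rank with commuting actions of $H$ and $g$. This module is given by the equivariant $K$-homology of the Springer fibre of $x$. See~\cite[\S\S4--5]{KL}.
\end{enumerate}

We call a pair $(x,g)$ \emph{elliptic} if no element of finite order in the connected component of $g$ in $G_{t,x}$ commutes with a non-trivial torus of $G_{t,x}$ (compare~\cite{Re}).

\begin{lemma}\label{lem:elliptic}
If there is no elliptic pair for $t$, then $\GG_\beta(H)\subseteq\I$.
\end{lemma}

\begin{proof}
By~\ref{S2} and triangularity, the elements $M(x,g)$ span $\CC\otimes\GG_\beta(H)$. We can take $g$ of finite order and commuting with a non-trivial cocharacter $\eta$ of $G_{t,x}$. After conjugating $(t,\eta)$ we can assume that $t\in\TT$ and that $\eta\in X^\vee$ is dominant. We now apply Corollary~\ref{cor:deform}(i) to each eigenspace of $g$ in the family of~\ref{S3}.
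\end{proof}

\subsection{Cases of linear independence}\label{subsec:positive}

Let $\Phi$ be neither $B_n$ with $n\geq12$ nor $D_n$ with $n\geq16$. The same is then true of the components of each $\Phi_J$. By induction and Lemma~\ref{lem:components}, we can assume~\eqref{LI} for all $H_J$ with $J\neq\Delta$. Suppose that~\eqref{LI} fails for the orbit $\beta$. By Corollary~\ref{cor:profile}, Theorem~\ref{thm:degree} and Lemma~\ref{lem:elliptic},
\begin{equation}\label{eq:three}
\beta\text{ is isolated},\qquad d(\beta)=0,\qquad\text{there is an elliptic pair }(x,g).
\end{equation}
The first two conditions exclude type A and, by Lemma~\ref{lem:table}, the exceptional types. So $G$ is $\mathrm{Sp}(V)$ or $\mathrm{Spin}(V)$, and $t$ acts on $V$ by an involution. We denote its eigenspaces, in either order, by $V_+$ and $V_-$. The centre acts trivially on $\B$, so we can replace $G_t$ by its image $\mathrm{Sp}(V_+)\times\mathrm{Sp}(V_-)$ or $\mathrm{SO}(V_+)\times\mathrm{SO}(V_-)$.

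The elements of $\mathcal N_t$ exchange $V_+$ and $V_-$, and are described by signed Young diagrams~\cite[\S\S9.3 and~9.5]{CM}. A \emph{row} is a Jordan block with a basis of vectors lying alternately in $V_+$ and $V_-$. A row of odd length has both ends in the same space $V_\epsilon$, and we call $\epsilon$ its \emph{sign}.

In the symplectic case, the reductive part of $G_{t,x}$ is a product of symplectic groups, for the odd rows, and of general linear groups, for the even rows. It is connected and of positive dimension. So there is no elliptic pair, contrary to~\eqref{eq:three}.

In the orthogonal case, let $j=\dim V_+-\dim V_-$, which we take to be non-negative. We have $|\Phi_1(t)|=\dim V_+\dim V_-$ and $|\Phi_0(t)|=\dim G_t-\lfloor\dim V/2\rfloor$, thus
\[
d(\beta)=\frac{\dim V-j^2}{2}+\Bigl\lfloor\frac{\dim V}2\Bigr\rfloor.
\]
Hence $d(\beta)=0$ means that
\begin{equation}\label{eq:dimV}
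\dim V=\lceil j^2/2\rceil=1+1+3+3+5+5+\cdots\qquad(j\text{ terms}).
\end{equation}
The values $j=7$ and $j=8$ give $B_{12}$ and $D_{16}$. Our assumption on $\Phi$ therefore implies $3\leq j\leq6$.

The reductive part of the stabiliser of $x$ in $\mathrm O(V_+)\times\mathrm O(V_-)$ has a factor $\mathrm O(m_{l,\epsilon})$ for each odd $l$ and each sign $\epsilon$, where $m_{l,\epsilon}$ is the number of rows of length $l$ and sign $\epsilon$. The other factors are general linear groups, one for each even length that occurs. Within its connected component, we can take $g$ to be the identity or a reflection in each orthogonal factor, and the identity in the other factors. Since $(x,g)$ is elliptic, there are no even rows, we have $m_{l,\epsilon}\leq2$, and $g$ is a reflection whenever $m_{l,\epsilon}=2$.

There are at least $j$ rows of sign $+$. By~\eqref{eq:dimV}, the element $x$ thus has exactly $j$ rows, all of sign $+$, with lengths $1,1,3,3,\dots$ We denote this diagram by $\Lambda_j$. The $(-1)$-eigenspace of $g$ is then a sum of rows of lengths $1,3,\dots,2k-1$, where $k$ is $\lfloor j/2\rfloor$ or $\lceil j/2\rceil$. Its intersections with $V_+$ and $V_-$ have dimensions $k(k+1)/2$ and $k(k-1)/2$. For $k=1,2,3$ these are not both even, which contradicts $g\in\mathrm{SO}(V_+)\times\mathrm{SO}(V_-)$. So~\eqref{LI} holds.

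\subsection{A linear relation in types $B_{12}$ and $D_{16}$}\label{subsec:negative}

For $k=4$ the last obstruction disappears, and we now show that there is indeed a relation. We were led to it by the enumeration of character sheaves with nilpotent support by Vilonen--Xue~\cite{VX}, but the proof does not use their results.

Let $V=V_+\oplus V_-$ be an orthogonal sum, in which at least one summand has even dimension. Let $x\in\mathfrak{so}(V)$ be nilpotent and exchange $V_+$ and $V_-$. Let $n=\lfloor\dim V/2\rfloor$ and let $\mathbf w=(\epsilon_1,\dots,\epsilon_n)$ be a word in the signs $\pm$. We denote by $\B_{\mathbf w}(x)$ the variety of $x$-stable flags $0=F_0\subset F_1\subset\dots\subset F_n$ of graded isotropic subspaces such that $F_i/F_{i-1}$ is a line of sign $\epsilon_i$. Using Euler characteristics, we define
\[
\chi(x)=\sum_{\mathbf w}\chi\bigl(\B_{\mathbf w}(x)\bigr)\mathbf w.
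\]
We regard it as an element of the shuffle algebra of words, which is commutative.

Let $(V,x)=(V',x')\oplus(V'',x'')$ with $\dim V'_+$ and $\dim V'_-$ even, and let $g$ act by $-1$ on $V'$ and by $1$ on $V''$. A $g$-stable flag is a shuffle of a flag of $V'$ and a flag of $V''$, thus
\begin{equation}\label{eq:shuffle}
\sum_{\mathbf w}\chi\bigl(\B_{\mathbf w}(x)^g\bigr)\mathbf w=\chi(x')\chi(x'').
\end{equation}
We write $x_{abcd}$ for an element with four rows of sign $+$ and lengths $2a+1,2b+1,2c+1,2d+1$. The next two lemmas are proved in Appendix~\ref{sec:flags}.

\begin{lemma}\label{lem:relation}
We have
\[
\chi(x_{3210})-\chi(x_{4110})-\chi(x_{3300})+2\chi(x_{4200})-\chi(x_{5100})=0.
\]
\end{lemma}

\begin{lemma}\label{lem:generic}
For any $j$ there is a flag $F$ as above such that a generic element $x\in\mathfrak{so}(V)$ exchanging $V_+$ and $V_-$ and satisfying $xF_i\subseteq F_{i-1}$ for all $i$ has diagram $\Lambda_j$.
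\end{lemma}

The five elements of Lemma~\ref{lem:relation} act on a space $V'$ with $\dim V'_+=10$ and $\dim V'_-=6$. We call them $x'_1,\dots,x'_5$, with coefficients $a_1,\dots,a_5$, so that $x_1'=x_{3210}$ and $a_1=1$. Let $x''$ act on a space $V''$ with rows of sign $+$, of lengths $5,3,1$ if $j=7$ and $7,5,3,1$ if $j=8$. Then $V=V'\oplus V''$ has dimension $25$ or $32$, and $\dim V_+$ is even.

Let $t\in\mathrm{Spin}(V)$ act by $-1$ on $V_+$ and by $1$ on $V_-$. The element $g$ of~\eqref{eq:shuffle} lies in $\mathrm{SO}(V_+)\times\mathrm{SO}(V_-)$. Let $\Gamma$ be a set of representatives for the four connected components of $\mathrm O(V_+)\times\mathrm O(V_-)$. We set $x_i=x_i'\oplus x''$ and
\[
y=\sum_{\tau\in\Gamma}\sum_{i=1}^5a_i\,M(\tau x_i\tau^{-1},\tau g\tau^{-1}).
\]

\begin{proposition}
We have $\ch y=0$ and $y\neq0$.
\end{proposition}

\begin{proof}
A component $C$ of $\B^t$ is a connected component of some $\B_{\mathbf w}(0)$, and the components of $\B_{\mathbf w}(0)$ are permuted transitively by $\Gamma$. By~\ref{S1} and the Lefschetz formula, the coefficient in $\ch y$ of the weight attached to $C$ is a multiple of $\sum_ia_i\chi(\B_{\mathbf w}(x_i)^g)$. This is zero by~\eqref{eq:shuffle} and Lemma~\ref{lem:relation}.

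The element $x_1$ has diagram $\Lambda_j$. By Lemma~\ref{lem:generic}, some component of $\widetilde{\mathcal N}_t$ maps onto the closure of an orbit $O$ with this diagram. By the decomposition theorem, a shift of $\mathrm{IC}(O,\CC)$ is a summand of $\pi_*\CC$. So the simple module $L(O,\CC)$ exists, and we compute its coefficient in $y$ by~\ref{S2}.

For $i>1$, the Jordan type of $x_i'$ strictly dominates $(7,5,3,1)$. Thus some power of $x_i$ has greater rank than the same power of $x_1$, and $\tau x_i\tau^{-1}\notin\overline O$. Each $\tau x_1\tau^{-1}$ lies in an orbit of the same dimension as $O$, so it is either in $O$ or outside $\overline O$. The first case occurs for some $\tau$. The coefficient of $L(O,\CC)$ in $y$ is therefore a positive integer.
\end{proof}

So~\eqref{LI} fails in types $B_{12}$ and $D_{16}$. In higher rank, Lemma~\ref{lem:components} gives a subset $J$ and a non-zero $y\in\GG(H_J)$, with weights in an orbit $W_Jt$, such that $\ch y=0$. After a generic twist, $t$ satisfies the hypotheses of Proposition~\ref{prop:matrix}. Then $\Ind_Jy$ is non-zero, since its truncation by $e$ is $y$, and its character is zero by~\eqref{eq:chind}. This concludes the proof of Theorem~\ref{thm:complex}.

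\appendix

\section{Isotropic flags}\label{sec:flags}

We denote by $[i]_\epsilon$ a single row of length $2i+1$ and sign $\epsilon$. On a sum of such rows, let $\eta$ be the cocharacter that acts on $[i]_\epsilon$ with weights $-i,\dots,i$. It rescales $x$ and preserves the form and the grading, so it acts on each $\B_{\mathbf w}(x)$. We will use that a variety with an action of a torus has the same Euler characteristic as its set of fixed points.

\subsection{Proof of Lemma~\ref{lem:relation}}

Let $h_r^\epsilon$ be the alternating word of length $r$ which starts with $\epsilon$, so that $h_0^\epsilon=1$. We claim that, for $i\geq j\geq0$ and $\epsilon'=(-1)^{i-j}\epsilon$,
\begin{equation}\label{eq:tworows}
\chi\bigl([i]_\epsilon\oplus[j]_{\epsilon'}\bigr)=2\sum_{r=0}^jh^\epsilon_{i+j+1-r}\,h^{\epsilon'}_r.
\end{equation}

If $i=j$ then $V=U\oplus U^*$, with $U$ an isotropic row. Consider the torus which scales $U$ and $U^*$ inversely. A fixed flag is a shuffle of the first $r$ steps of the unique stable flag of $U$ with the first $2i+1-r$ steps of that of $U^*$. This gives $\sum_{r=0}^{2i+1}h^\epsilon_{2i+1-r}h^\epsilon_r$, as desired.

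If $i>j$ we use induction on $i+j$. The line $F_1$ lies in $\ker x$, and the only lines of $\ker x$ fixed by $\eta$ are the kernels of the two rows. For the first one, $F_1^\perp/F_1$ is $[i-1]_{-\epsilon}\oplus[j]_{\epsilon'}$. The second one is isotropic exactly when $j\geq1$, and then $F_1^\perp/F_1$ is $[i]_\epsilon\oplus[j-1]_{-\epsilon'}$. Let $\partial_\sigma$ remove the first letter of a word if this letter is $\sigma$, and kill the word otherwise. We obtain
\[
\partial_\sigma\chi\bigl([i]_\epsilon\oplus[j]_{\epsilon'}\bigr)=\delta_{\sigma\epsilon}\,\chi\bigl([i-1]_{-\epsilon}\oplus[j]_{\epsilon'}\bigr)+\delta_{\sigma\epsilon'}\,\chi\bigl([i]_\epsilon\oplus[j-1]_{-\epsilon'}\bigr),
\]
where the last term is omitted if $j=0$. The operators $\partial_\sigma$ are derivations of the shuffle product, and $\partial_\sigma h_r^\epsilon=\delta_{\sigma\epsilon}h_{r-1}^{-\epsilon}$ for $r\geq1$. So the right-hand side of~\eqref{eq:tworows} satisfies the same recursion. An element of positive degree is determined by its images under $\partial_+$ and $\partial_-$, which proves the claim.

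Write $h_r=h_r^+$ and $\chi_{ij}=\chi([i]_+\oplus[j]_+)$. We have
\begin{gather*}
\chi(x_{3210})=\chi_{31}\chi_{20},\qquad\chi(x_{4110})=\chi_{40}\chi_{11},\\
\chi(x_{3300})=\chi_{33}\chi_{00},\qquad\chi(x_{4200})=\chi_{42}\chi_{00},\qquad\chi(x_{5100})=\chi_{51}\chi_{00}.
\end{gather*}
Indeed, by~\eqref{eq:shuffle} it suffices to check that the involution separating the two summands acts on $\B_{\mathbf w}(x)$ as an element of a torus. When one summand consists of two equal rows, we use the torus of the case $i=j$. For $x_{3210}$, the involution acting by $(-1)^i$ on $[i]_+$ is the product of $\eta(-1)$ and of the grading involution, and the latter fixes all graded flags.

Finally, by~\eqref{eq:tworows} we have
\[
\chi_{31}\chi_{20}-\chi_{40}\chi_{11}=4(h_5+h_4h_1)h_3-4h_5(h_3+h_2h_1)=4h_1(h_4h_3-h_5h_2),
\]
together with $\chi_{00}=2h_1$, $\chi_{33}-\chi_{42}=2h_4h_3$ and $\chi_{42}-\chi_{51}=2h_5h_2$. Hence
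\[
\chi_{31}\chi_{20}-\chi_{40}\chi_{11}=\chi_{00}(\chi_{33}-2\chi_{42}+\chi_{51}),
\]
which is the statement of the lemma.

\subsection{Proof of Lemma~\ref{lem:generic}}

This is a case of the description of Richardson orbits for real classical groups~\cite{Tr}, which we check directly. Let $F_1=\CC f$ have sign $\epsilon$, and write $V=\CC f\oplus V^\circ\oplus\CC f'$, where $f,f'$ is a hyperbolic pair in $V_\epsilon$. An element $x$ as in the lemma is given by an element $x^\circ$ of the same kind for the flag $F/F_1$ of $V^\circ$, together with an arbitrary $u\in V^\circ_{-\epsilon}$:
\[
xf'=u,\qquad xa=x^\circ a-(u,a)f\quad\text{for }a\in V^\circ,\qquad xf=0.
\]
Conjugation by the unipotent radical of the stabiliser of $F_1$ in $\mathrm{SO}(V_\epsilon)$ changes $u$ by any element of $x^\circ V^\circ_\epsilon$. If $x^\circ$ has only odd rows, we can thus assume that $u$ is a combination of generators of its rows of sign $-\epsilon$.

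If there is no such row then $u=0$ and $x=x^\circ\oplus[0]_\epsilon\oplus[0]_\epsilon$. Otherwise, let $2i+1$ be the greatest length of these rows. For generic $u$ we have $(u,(x^\circ)^{2i}u)\neq0$. So $u$ generates a non-degenerate row $[i]_{-\epsilon}$ of $x^\circ$, which splits off orthogonally. In $x$ it is replaced by the row $[i+1]_\epsilon$ generated by $f'$.

Suppose now that the generic element for some word has $j$ rows, all odd and of sign $-\epsilon$. Placing $j+1$ letters $\epsilon$ in front of this word lengthens every row by $2$, changes its sign to $\epsilon$, and creates two rows of length $1$ and sign $\epsilon$. Up to exchanging the two signs, this takes $\Lambda_j$ to $\Lambda_{j+2}$. The diagrams $\Lambda_0$ and $\Lambda_1$ correspond to the empty word, and the lemma follows by induction.

\end{document}
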